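\documentclass[journal]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mm}{\bm{M}}
\newcommand{\lpc}{\ell_{\rm PC}}
\newcommand{\licc}{\ell_{\rm ICC}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Index Coding with Interlinked Cycles\\ Can Be Worse Than Partial Clique Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interlinked cycle cover (ICC) scheme for index coding generalizes both cycle covering and clique covering. Thapa, Ong and Johnson conjectured that it is never worse than partial clique covering. In this paper, we disprove the conjecture and bound the size of the failure. We show that every cover by interlinked cycles yields an entrywise {\em nonnegative} real matrix that fits the conflict digraph on its inner vertices and has rank at most the code length. With the aid of Radon partitions, we construct for every $k\ge1$ an instance for which a single partial clique achieves the optimal broadcast rate $k+1$, whereas ICC needs at least $\lceil 3k/2\rceil+1$ transmissions. The smallest counterexample has exactly five receivers. We also locate the worst-case ratio between the two schemes in the interval $[5/3,2]$, and show that a ratio arbitrarily close to $3/2$ persists under time sharing among interlinked cycles.
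\end{abstract}

\section{Introduction}
In the index coding problem \cite{BK,BBJK}, a transmitter broadcasts to receivers that each want one message and already know some of the others. The goal is to serve all receivers with as few transmissions as possible. The problem also describes the linear schemes for interference networks in which only the topology is known to the transmitters \cite{Jafar}. The optimal rate is unknown in general, so much of the literature builds codes by covering the side information digraph with simple pieces.

The basic pieces are cliques \cite{BK} and directed cycles \cite{CASL}, and they have two well-known common generalizations. The first is the partial clique of Birk and Kol \cite{BK}. If every receiver in a group misses at most $k$ messages wanted by the rest of the group, then $k+1$ parity symbols of a maximum distance separable (MDS) code serve the whole group. Its relation to cycle codes and to graph coloring was studied in \cite{YN,SDL}, and it was combined with local coloring in \cite{AM}.

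The second is the interlinked cycle (IC) structure of Thapa, Ong and Johnson \cite{TOJ}, in which overlapping cycles are coded jointly by XOR operations. The resulting interlinked cycle cover (ICC) scheme is optimal for an infinite class of digraphs, and it is strictly better than partial clique covering on some digraphs. Its decodability was examined further in \cite{BR}.

It is natural to ask whether the second generalization subsumes the first. In \cite{TOJ} this was verified in special cases and conjectured for all digraphs \cite[Conjecture~2]{TOJ}. To the best of our knowledge, the conjecture has remained open.

In this work, we show that it is false, and that the loss is a constant factor even within one partial clique of arbitrarily large rate. The obstruction is one of signs. An MDS code may cancel interference with arbitrary coefficients, whereas the uniqueness of paths in an IC structure produces a real matrix with no negative entry. When all entries are nonnegative, zeros on one side of a linear dependence force zeros on the other side. A receiver that misses the messages on the smaller side therefore loses the dimensions of both sides.

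Our contributions are organized as follows.
\begin{enumerate}
\item In Section~\ref{sec:matrix}, we associate a nonnegative matrix with every cover by IC structures. We give a counterexample with $N$ receivers for every $N\ge5$, and show that there is none for $N\le4$.
\item In Section~\ref{sec:gap}, we prove the main result: for every $k\ge1$, there is a partial clique with optimal rate $k+1$ on which ICC needs at least $\lceil 3k/2\rceil+1$ transmissions.
\item In Section~\ref{sec:limits}, we observe that ICC is always within a factor of two of partial clique covering, and we exhibit the ratio $5/3$. We also show that time sharing does not rescue the conjecture.
\end{enumerate}

\underline{\bf Notations}: Digraphs are finite and have no loops or parallel arcs, but may contain both $(i,j)$ and $(j,i)$. We write $V(\Dc)$ for the vertex set of $\Dc$, $\Dc[U]$ for the sub-digraph induced by $U$, and $\Delta^+(\Dc)$ for the maximum out-degree. The $j$-th column of a matrix $\Mm$ is $\Mm_j$, and its entries are $\Mm_{ij}$. All ranks are over the reals.

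\section{System Model}
\subsection{Index Coding}
There are $N$ independent messages $x_1,\dots,x_N$ of equal length, and receiver $i$ wants $x_i$. The {\em side information digraph} $\Dc$ has the arc $(i,j)$ when receiver $i$ knows $x_j$. Its complement $\Fc$ is the {\em conflict digraph}: for $i\ne j$, it has the arc $(i,j)$ when receiver $i$ does not know $x_j$. A {\em clique} of $\Dc$ is a vertex set that spans no arc of $\Fc$.

The broadcast rate $\beta(\Dc)$ is the infimum of the number of transmitted bits per message bit, over all codes and message lengths. We use the acyclic set bound \cite{BBJK}:
\begin{align}\label{eq:mais}
\beta(\Dc)\ge |U| \quad\text{whenever $\Dc[U]$ is acyclic.}
\end{align}
In particular, \eqref{eq:mais} applies when $\Fc[U]$ contains a spanning transitive tournament.

\subsection{Two Covering Schemes}
A set $U$ is a {\em $k$-partial clique} if $\Delta^+(\Fc[U])=k$. The length of partial clique covering is
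\begin{align}
\lpc(\Dc)=\min_{\{V_1,\dots,V_p\}}\ \sum_{t=1}^p\big(\Delta^+(\Fc[V_t])+1\big),
\end{align}
where the minimum is over all partitions of $V(\Dc)$. We have $\beta(\Dc)\le\lpc(\Dc)$ by \cite{BK}.

Now let $\Hc$ be a sub-digraph of $\Dc$, not necessarily induced. Split its vertices into a nonempty set $I$ of {\em inner} vertices and a set $O$ of {\em outer} vertices. An {\em I-path} is a directed path of $\Hc$ between two distinct inner vertices whose internal vertices, if any, are outer. An {\em I-cycle} is a directed cycle of $\Hc$ with exactly one inner vertex.

\begin{definition}[IC Structure \cite{TOJ}]\label{def:ic}
The digraph $\Hc$, together with $I$, is an IC structure if
\begin{itemize}
\item it has no I-cycle;
\item it has exactly one I-path from $i$ to $j$, for every ordered pair of distinct $i,j\in I$;
\item every outer vertex lies on an I-path.
\end{itemize}
Its {\em cost} is $|O|+1$.
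\end{definition}

The cost counts one transmission for the sum of the inner messages and one for each outer vertex. The structures of cost one are the cliques, including single vertices, which are sent uncoded. A directed cycle of length $L$ is a structure with two inner vertices and cost $L-1$. An {\em IC cover} is a family of IC structures whose vertex sets partition $V(\Dc)$, and $\licc(\Dc)$ is the minimum total cost of an IC cover.

\begin{remark}
One may additionally forbid directed cycles that consist of outer vertices only. This can only increase $\licc$, and none of the structures in our upper bounds has such a cycle. All results below therefore hold under either convention. \hfill$\lozenge$
\end{remark}

\subsection{Problem Statement}
\begin{conjecture}[Thapa, Ong and Johnson {\cite[Conjecture~2]{TOJ}}]\label{conj}
Every digraph $\Dc$ satisfies $\licc(\Dc)\le\lpc(\Dc)$.
\end{conjecture}

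Besides deciding Conjecture~\ref{conj}, we study the worst case on a single partial clique,
\begin{align}
f(k)=\sup\{\licc(\Dc):\ \Delta^+(\Fc)\le k\}.
\end{align}
The conjecture would imply $f(k)\le k+1$ for all $k$.

\section{Interlinked Cycles and Nonnegative Matrices}\label{sec:matrix}
We first extract from an IC structure the information that the lower bounds need, and then apply it to small instances.

\subsection{What Does an IC Structure Encode?}
For an inner vertex $i$ of a structure $\Hc$, let $R_i$ be the set of outer vertices $w$ such that $(i,w)$ is an arc of $\Hc$. Let $S_i$ be the set of outer vertices from which $\Hc$ has a directed path to $i$ that contains no other inner vertex.

\begin{lemma}\label{lem:rs}
For all inner vertices $i,j$ of an IC structure,
\begin{itemize}
\item[(a)] $R_i\cap S_i=\emptyset$;
\item[(b)] $|R_i\cap S_j|\le1$;
\item[(c)] $|R_i\cap S_j|=1$ if $(i,j)$ is an arc of $\Fc$.
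\end{itemize}
\end{lemma}
\begin{proof}
A vertex of $R_i\cap S_i$ would give an I-cycle through $i$, which proves (a). For $i\ne j$, each $w\in R_i\cap S_j$ gives an I-path from $i$ to $j$ whose second vertex is $w$. Uniqueness of this path gives (b). In (c), the I-path from $i$ to $j$ cannot be a single arc, so its second vertex lies in $R_i\cap S_j$.
\end{proof}

As in the minimum rank approach to index coding \cite{BBJK}, we say that a real square matrix $\Mm$ {\em fits} a conflict digraph if its diagonal entries are nonzero and $\Mm_{ij}=0$ for every arc $(i,j)$. The matrices that arise from IC covers have the extra property of being nonnegative.

\begin{lemma}[Nonnegative Fitting Matrix]\label{lem:matrix}
Consider an IC cover of total cost $\ell$, and let $U$ be the set of all its inner vertices. Then at most $\ell-1$ vertices lie outside $U$, and some $0/1$ matrix of rank at most $\ell$ fits $\Fc[U]$.
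\end{lemma}
\begin{proof}
The cost is the number of structures plus the number of outer vertices, which gives the first claim. For $i,j\in U$, put
\begin{align}
\Mm_{ij}=\begin{cases}1-|R_i\cap S_j|, & \text{$i,j$ in the same structure,}\\ 0,&\text{otherwise.}\end{cases}
\end{align}
By Lemma~\ref{lem:rs}, this is a $0/1$ matrix that fits $\Fc[U]$. It is block diagonal, with one block per structure. Each block is the all-one matrix minus one matrix of rank at most one per outer vertex $w$, namely the indicator of $\{i:w\in R_i\}\times\{j:w\in S_j\}$. Hence the rank of a block is at most the cost of its structure.
\end{proof}

\subsection{Can Interlinked Cycles Always Match Partial Cliques?}
The answer is already negative when each receiver misses at most one message wanted by the others.

\begin{theorem}[Smallest Counterexample]\label{thm:small}
Let $\Fc$ consist of a directed cycle of odd length at least five and at most one isolated vertex. Then
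\begin{align}
\beta(\Dc)=\lpc(\Dc)=2,\qquad \licc(\Dc)=3.
\end{align}
Thus Conjecture~\ref{conj} fails for every $N\ge5$. It holds for all digraphs with $N\le4$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:small}.
\end{proof}

\begin{example}\label{ex:five}
Let $N=5$, and let receiver $i$ know every message except $x_i$ and $x_{i+1}$, with indices modulo $5$. The two transmissions
\begin{align*}
x_1\oplus x_3\oplus x_5,\qquad x_2\oplus x_4\oplus x_5
\end{align*}
serve all receivers. Indeed, consecutive messages have linearly independent coefficient vectors over the binary field. By Theorem~\ref{thm:small}, ICC needs three transmissions. The loss here is therefore not caused by the larger field available to MDS codes. \hfill$\lozenge$
\end{example}

Every IC structure is strongly connected, so $\licc$ is additive over disjoint unions of side information digraphs. Taking $m$ disjoint copies of Example~\ref{ex:five} and applying \eqref{eq:mais} to two consecutive vertices from each copy gives the following.

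\begin{corollary}\label{cor:linear}
For every $m\ge1$, there is a digraph with $5m$ vertices for which $\beta=\lpc=2m$ and $\licc=3m$.
\end{corollary}

\section{The Gap on a Single Partial Clique via Radon Partitions}\label{sec:gap}
Corollary~\ref{cor:linear} accumulates a loss of one transmission over many small partial cliques. It leaves open the possibility that the conjecture is correct up to a bounded, or lower-order, loss per partial clique. We now rule this out.

\subsection{The Construction}
Let $\Tc_k$ be the tournament on $\mathbb{Z}_{2k+1}$ with the arcs $(i,i+1),\dots,(i,i+k)$ for all $i$.

\begin{definition}\label{def:Fk}
The digraph $\Fc_0$ is a single vertex. For $k\ge1$, the digraph $\Fc_k$ is obtained from $\Tc_k$ as follows. For every $Q\subseteq V(\Tc_k)$ with $1\le|Q|\le k$, add a new copy $\Fc^Q$ of $\Fc_{k-|Q|}$, and add an arc from every vertex of $\Fc^Q$ to every vertex of $Q$.
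\end{definition}

By induction, every vertex of $\Fc_k$ has out-degree $k$. Choosing $|Q|=1$ at each step shows that $\Fc_k$ contains a transitive tournament on $k+1$ vertices.

\subsection{The Lower Bound}
Throughout, let $r_k=\lceil 3k/2\rceil+1$.

\begin{lemma}\label{lem:radon}
Every entrywise nonnegative real matrix that fits $\Fc_k$ has rank at least $r_k$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:radon}.
\end{proof}

\begin{remark}
The proof splits a linear dependence among columns according to the signs of its coefficients. This is the classical Radon partition argument, which shows that a $d$-dimensional polytope other than a simplex cannot be $k$-neighborly for $k>d/2$ \cite{Grunbaum}. Attaching a gadget to every small subset, so that some gadget meets whichever subset turns out to matter, is familiar from constructions of graphs with large chromatic number \cite{Zykov}. Here the tournaments exclude dependences of size two, and the attachments allow the argument to be iterated. \hfill$\lozenge$
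\end{remark}

\begin{theorem}[Main Result]\label{thm:main}
For $k\ge1$, let $\Dc_k$ be the side information digraph whose conflict digraph is the disjoint union of $\lceil3k/2\rceil$ copies of $\Fc_k$. Then $V(\Dc_k)$ is a $k$-partial clique, and
\begin{gather}
\beta(\Dc_k)=\lpc(\Dc_k)=k+1,\\
\licc(\Dc_k)\ge\Big\lceil\frac{3k}{2}\Big\rceil+1.
\end{gather}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{example}
The constant $3/2$ comes from dependences of size four. Consider the conflict digraph on $\mathbb{Z}_4$ with the arcs $(i,i+1)$ and $(i,i+2)$. It is fitted by
\begin{align*}
\Mm=\begin{bmatrix}1&0&0&1\\1&1&0&0\\0&1&1&0\\0&0&1&1\end{bmatrix},
\qquad \Mm_0+\Mm_2=\Mm_1+\Mm_3 .
\end{align*}
Suppose that further nonnegative rows are appended and that this dependence is preserved. Any such row that vanishes in columns $0$ and $2$ vanishes in all four columns. Thus two conflicts remove three dimensions. Every other minimal dependence of size at least three removes more dimensions per conflict, when the conflicts are placed on its smaller side. \hfill$\lozenge$
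\end{example}

\section{How Large Can the Gap Be?}\label{sec:limits}
\subsection{A Factor of Two Suffices}
Conjecture~\ref{conj} becomes true once a factor of two is allowed. The upper bound below is the standard greedy coloring bound for digraphs of bounded out-degree, and it uses only cliques; see \cite{SDL} for related constant-factor comparisons. The new part is that interlinked cycles give no improvement on it for small values of $\lpc$.

\begin{theorem}\label{thm:upper}
Every nonempty digraph satisfies
\begin{align}\label{eq:upper}
\licc(\Dc)\le2\lpc(\Dc)-1 .
\end{align}
If $\Fc$ is the disjoint union of four copies of $\Tc_2$, then $\beta(\Dc)=\lpc(\Dc)=3$ and $\licc(\Dc)=5$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Theorems~\ref{thm:small}--\ref{thm:upper} together give the following.

\begin{corollary}\label{cor:summary}
We have $f(1)=3$, $f(2)=5$, and
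\begin{align}
\Big\lceil\frac{3k}{2}\Big\rceil+1\le f(k)\le2k+1\qquad(k\ge1).
\end{align}
Moreover, $\frac53\le\sup_{\Dc}\licc(\Dc)/\lpc(\Dc)\le2$.
\end{corollary}

\subsection{Does Time Sharing Help?}
Covering schemes are commonly strengthened by splitting messages. Let $\licc^{*}(\Dc)$ be the minimum of $\sum_{\Hc}y_{\Hc}\,{\rm cost}(\Hc)$ over nonnegative weights on the IC structures of $\Dc$ such that each vertex is covered with total weight at least one. Clearly $\licc^*\le\licc$. Even this relaxation can be beaten by one partial clique, used without time sharing.

\begin{theorem}\label{thm:frac}
If $\Fc$ is the disjoint union of $m$ directed triangles, then
\begin{align}
\beta(\Dc)=\lpc(\Dc)=2,\qquad \licc^*(\Dc)\ge\frac{6m}{2m+1}.
\end{align}
In particular, $\licc^*(\Dc)>\lpc(\Dc)$ for $m\ge2$, and the ratio tends to $3/2$ as $m\to\infty$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:frac}.
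\end{proof}

\section{Conclusion}
We have disproved the conjecture that interlinked cycle covering is always at least as good as partial clique covering. Combined with the examples of \cite{TOJ} in the opposite direction, this shows that the two schemes are incomparable. The failure starts at five receivers, survives time sharing, and amounts to a factor of at least $3/2-o(1)$ on single partial cliques of growing rate. In all of our examples, partial clique covering is optimal among all linear and nonlinear codes.

The exact size of the gap is not determined here. Corollary~\ref{cor:summary} places the asymptotic value of $f(k)/k$ between $3/2$ and $2$. Our lower bounds also do not cover extensions of ICC that first merge cliques into single vertices, since an outer vertex may then represent many receivers.

\appendix
\subsection{Proof of Theorem~\ref{thm:small}}\label{app:small}
We begin with an observation that is used again in Appendix~\ref{app:frac}.

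\smallskip
\noindent$(*)$ {\em An IC structure of cost at most two has no inner vertices $i,j,l$ such that both $(i,j)$ and $(j,l)$ are arcs of $\Fc$.}
\smallskip

\noindent Indeed, by Lemma~\ref{lem:rs}(c), such a structure would have an outer vertex $w$, and this only outer vertex would lie in both $R_i\cap S_j$ and $R_j\cap S_l$. Then $w\in R_j\cap S_j$, contrary to Lemma~\ref{lem:rs}(a).

Let $\Fc$ be as in the theorem. Since $\Delta^+(\Fc)=1$, we have $\lpc\le2$. Applying \eqref{eq:mais} to the ends of a conflict arc gives $\beta=\lpc=2$. An odd cycle is $3$-colorable, so $V(\Dc)$ splits into three cliques and $\licc\le3$.

Suppose that some IC cover has cost at most two. If it has no outer vertex, then it consists of at most two cliques, which is impossible because $\Fc$ contains an odd cycle. Otherwise it is a single structure with one outer vertex. At least four consecutive vertices of the cycle are then inner, contradicting $(*)$. Hence $\licc=3$.

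It remains to prove the conjecture for $N\le4$. By treating the parts of an optimal partition separately, it suffices to cover a $k$-partial clique on $n\le4$ vertices at cost at most $k+1$. There are four cases.
\begin{itemize}
\item If $k=0$, the set is a clique.
\item If $k=n-1$, use $n$ single vertices.
\item If $k=n-2$, each vertex has an out-neighbor in $\Dc$ within the set, so the set contains a directed cycle of $\Dc$. This cycle and the remaining single vertices have total cost $n-1$.
\item The only other possibility is $n=4$ and $k=1$.
\end{itemize}
In the last case, two cliques suffice if the underlying graph of the conflict digraph is bipartite. Otherwise that graph has a triangle. Since all out-degrees are at most one, the triangle is directed, say with arcs $(a,b),(b,c),(c,a)$, and $a,b,c$ have no other conflict out-arcs. The fourth vertex $d$ has at most one conflict out-arc, so by symmetry we may assume that it has none to $b$ or $c$. Then
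\begin{align*}
(b,a),\ (a,c),\ (c,b),\ (b,d),\ (d,b),\ (c,d),\ (d,c)
\end{align*}
are arcs of $\Dc$. They form an IC structure with inner set $\{b,c,d\}$ and outer vertex $a$, which has cost two. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:radon}}\label{app:radon}
We use induction on $k$. For $k=0$, the matrix is a nonzero scalar and $r_0=1$. Let $k\ge1$, and let $\Mm$ be a nonnegative matrix that fits $\Fc_k$. Its diagonal is positive, so no column is zero.

Consider the $2k+1$ columns indexed by $V(\Tc_k)$, taken with {\em all} the rows of $\Mm$. If they are linearly independent, then $\rank\Mm\ge2k+1\ge r_k$, and we are done. Otherwise, let $C\subseteq V(\Tc_k)$ index a minimal dependent set of columns, and put $s=|C|$. These columns have rank $s-1$, and they satisfy a linear relation in which every coefficient is nonzero. Sorting the coefficients by sign gives a partition $C=Q\cup Q'$ with $|Q|\le|Q'|$ and
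\begin{align}\label{eq:radon}
\sum_{j\in Q}\lambda_j\Mm_j=\sum_{j\in Q'}\lambda_j\Mm_j,\qquad \lambda_j>0\ \ (j\in C).
\end{align}
A nonempty positive combination of nonzero nonnegative columns is nonzero, so $Q\ne\emptyset$. With $q=|Q|$, we thus have
\begin{align}
1\le q\le\lfloor s/2\rfloor\le k .
\end{align}

We claim that $s\ge3$. Otherwise two columns $\Mm_i$ and $\Mm_j$ are positive multiples of each other. Since $\Tc_k$ is a tournament, we may assume that $(i,j)$ is an arc. But then $\Mm_{ij}=0<\Mm_{ii}$, a contradiction. It follows that
\begin{align}\label{eq:gain}
s-1\ge\lceil 3q/2\rceil .
\end{align}
For $q=1$ this is the claim just proved, and for $q\ge2$ we have $s-1\ge2q-1\ge\lceil3q/2\rceil$.

Now consider the copy $\Fc^Q$ of $\Fc_{k-q}$, and let $u$ be any of its vertices. Since $(u,j)$ is an arc for each $j\in Q$, the left side of \eqref{eq:radon} vanishes in row $u$. The right side in that row is a sum of nonnegative terms, so each term vanishes. Therefore
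\begin{align}\label{eq:zero}
\Mm_{uj}=0\qquad\text{for all $u\in V(\Fc^Q)$ and $j\in C$.}
\end{align}

The principal submatrix indexed by $V(\Fc^Q)$ is nonnegative and fits $\Fc_{k-q}$. By induction, there are $r_{k-q}$ columns indexed by vertices of $\Fc^Q$ whose restrictions to the rows of $\Fc^Q$ are independent. Take them together with $s-1$ independent columns indexed by $C$. In any linear relation among all these columns, restriction to the rows of $\Fc^Q$ and \eqref{eq:zero} show that the coefficients of the first group vanish. The remaining coefficients then vanish as well. By \eqref{eq:gain},
\begin{align}
\rank\Mm&\ge (s-1)+r_{k-q}\nonumber\\
&\ge\Big\lceil\frac{3q}{2}\Big\rceil+\Big\lceil\frac{3(k-q)}{2}\Big\rceil+1\ \ge\ r_k .
\end{align}
This completes the induction. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Every vertex of the conflict digraph has out-degree $k$, so $\lpc(\Dc_k)\le k+1$. The conflict digraph contains a transitive tournament on $k+1$ vertices, so \eqref{eq:mais} gives $\beta(\Dc_k)\ge k+1$. Hence both quantities equal $k+1$.

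Suppose that an IC cover has cost $\ell\le r_k-1$. By Lemma~\ref{lem:matrix}, it has at most $r_k-2$ outer vertices. There are $r_k-1$ disjoint copies of $\Fc_k$, so some copy consists entirely of inner vertices. Restricting the matrix of Lemma~\ref{lem:matrix} to this copy gives a nonnegative matrix that fits $\Fc_k$ and has rank at most $\ell<r_k$. This contradicts Lemma~\ref{lem:radon}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Let $V_1,\dots,V_p$ attain $\lpc(\Dc)$, and put $k_t=\Delta^+(\Fc[V_t])$. Every subgraph of the underlying graph of $\Fc[V_t]$ has average degree at most $2k_t$. That graph is therefore greedily colorable with $2k_t+1$ colors, and its color classes are cliques of $\Dc$. Hence
\begin{align}
\licc(\Dc)\le\sum_{t=1}^p(2k_t+1)=2\lpc(\Dc)-p,
\end{align}
which proves \eqref{eq:upper}.

For the example we need a sharper count on small structures. Its proof separates cliques from stable sets by cuts, a device due to Yannakakis \cite{Yannakakis}.

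\begin{lemma}\label{lem:few}
Suppose that an IC structure has $h\le3$ outer vertices, and that $t$ of its inner vertices are pairwise joined by an arc of $\Fc$ in at least one direction. Then $t\le h+1$.
\end{lemma}
\begin{proof}
Define an undirected graph $\Gamma$ on $O$ by joining two vertices when they lie in a common set $S_j$. Each $S_i$ is a clique of $\Gamma$. By Lemma~\ref{lem:rs}, each $R_i$ is a stable set of $\Gamma$ disjoint from $S_i$.

Say that $X\subseteq O$ {\em separates} a pair $(R,S)$ if $S\subseteq X$ and $R\cap X=\emptyset$. If $(i,j)$ is an arc of $\Fc$, then $R_i\cap S_j\ne\emptyset$, so no set separates both $(R_i,S_i)$ and $(R_j,S_j)$. It therefore suffices to find $h+1$ sets such that every stable set $R$ and clique $S$ with $R\cap S=\emptyset$ are separated by one of them.

If $\Gamma$ has no edges, take the empty set and the $h$ singletons. If $\Gamma$ is the path with edges $ab$ and $bc$, take
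\begin{align*}
\{a,c\},\quad\{b\},\quad\{a,b\},\quad\{b,c\}.
\end{align*}
When $b\in R$, we have $R=\{b\}$ and the first set works. When $b\notin R$, the set $S\cup\{b\}$ is one of the other three and works.

Complementing $\Gamma$ and replacing each $X$ by $O\setminus X$ interchanges the roles of $R$ and $S$. Every graph on at most three vertices is of one of the two types above or is the complement of one, so all cases are covered.
\end{proof}

Let $\Fc$ be the disjoint union of four copies of $\Tc_2$. It has out-degree two and contains a transitive tournament on three vertices. Thus $\beta=\lpc=3$, and $\licc\le5$ by \eqref{eq:upper}.

Suppose that an IC cover has cost at most four. It has at most three outer vertices, so all five vertices of some copy of $\Tc_2$ are inner. By Lemma~\ref{lem:few}, the number of these five vertices in any one structure is at most the cost of that structure. The total cost is then at least five, a contradiction. \hfill$\square$

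\subsection{Proof of Theorem~\ref{thm:frac}}\label{app:frac}
As in Appendix~\ref{app:small}, we have $\beta=\lpc=2$. Give each of the $3m$ vertices the weight $2/(2m+1)$. We check that the weight of any IC structure is at most its cost.
\begin{itemize}
\item A structure of cost one is a clique. It contains at most one vertex of each triangle, so its weight is at most $2m/(2m+1)<1$.
\item By $(*)$, a structure of cost two has at most two inner vertices in each triangle. It has one outer vertex, so its weight is at most $2$.
\item A structure of cost at least three has weight at most $6m/(2m+1)<3$.
\end{itemize}
Multiplying these inequalities by the weights $y_{\Hc}$ of a fractional cover and summing shows that its cost is at least the total vertex weight, which is $6m/(2m+1)$. Finally, $\licc^*\le\licc\le3$ by \eqref{eq:upper}, so the ratio tends to $3/2$. \hfill$\square$

\begin{thebibliography}{99}
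\bibitem{BK} Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1479--1494, 2011.

\bibitem{Jafar} S.~A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, pp.~529--568, 2014.

\bibitem{CASL} M.~A.~R. Chaudhry, Z.~Asad, A.~Sprintson, and M.~Langberg, ``On the complementary index coding problem,'' in \emph{Proc. IEEE ISIT}, 2011.

\bibitem{YN} H.~Yu and M.~J. Neely, ``Duality codes and the integrality gap bound for index coding,'' arXiv:1307.2295, 2013.

\bibitem{SDL} K.~Shanmugam, A.~G. Dimakis, and M.~Langberg, ``Graph theory versus minimum rank for index coding,'' in \emph{Proc. IEEE ISIT}, 2014.

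\bibitem{AM} A.~Agarwal and A.~Mazumdar, ``Local partial clique covers for index coding,'' arXiv:1603.02366, 2016.

\bibitem{TOJ} C.~Thapa, L.~Ong, and S.~J. Johnson, ``Interlinked cycles for index coding: Generalizing cycles and cliques,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017. Numbering as in arXiv:1603.00092.

\bibitem{BR} K.~Vikas Bharadwaj and B.~Sundar Rajan, ``On index codes for interlinked cycle structured side-information graphs,'' arXiv:1802.04183, 2018.

\bibitem{Grunbaum} B.~Gr\"unbaum, \emph{Convex Polytopes}, 2nd~ed. Springer, 2003, ch.~7.

\bibitem{Zykov} A.~A. Zykov, ``On some properties of linear complexes,'' \emph{Mat. Sbornik}, vol.~24, pp.~163--188, 1949.

\bibitem{Yannakakis} M.~Yannakakis, ``Expressing combinatorial optimization problems by linear programs,'' \emph{J. Comput. Syst. Sci.}, vol.~43, no.~3, pp.~441--466, 1991.
\end{thebibliography}

\end{document}
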